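# Secure Communication over Fading Channels with Arbitrary Transmitter Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract**

The block fading broadcast channel with confidential messages (BCC) is studied when the source node observes only some side information about the fading gains. The side information and the fading distributions are arbitrary. An explicit rate region is derived that contains the ergodic secrecy capacity region for every coherence length $T$. Each of its points is shown to be achievable to within $(\log 2)/T$ in the common rate and $10\sqrt{\log(4T)/T}$ in the confidential rate, whatever the power and the channel statistics. The secrecy capacity region is thereby established for long coherence blocks, and is determined to within a universal constant for fast fading. An example shows that the order of the confidential rate gap is optimal up to the logarithm. When the gains are conditionally ordered in hazard rate, the gap is shown to vanish for every $T$. This case includes the region of Liang, Poor and Shamai for full channel state information. The power and rate allocations that attain the boundary are also derived. In particular, a formula is obtained for the long-block secrecy capacity of the fading wire-tap channel with no channel state information at the source node, or with quantized feedback.

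# 1 Introduction

In the broadcast channel with confidential messages (BCC), a source node sends a common message to two receivers, together with a second message that receiver 1 must decode and receiver 2 must not learn. The model is due to Csiszár and Körner [2] and extends Wyner's wire-tap channel [1]. Liang, Poor and Shamai [3] found the ergodic secrecy capacity region of the fading BCC under the assumption that the source node has full channel state information (CSI). Each fading state is then a degraded Gaussian subchannel, and Gaussian superposition coding with power control is optimal. For channels known to the source node, this result has since been extended to multiple antennas [4] and to two confidential messages [5–7].

When the source node does not know the gains, the subchannels it can distinguish need not be degraded. The formula of [2] then involves an optimization over continuous auxiliary variables, which has been solved only in special cases. Gopala, Lai and El Gamal [8] found the secrecy capacity for long coherence blocks when the source node knows the gain of receiver 1. Farsani [7] gave inner and outer bounds for partial CSI, and a capacity result without a common message when the source node knows which receiver is stronger. For the wire-tap channel without CSI, Gaussian inputs are optimal if the fading distributions are suitably ordered [9, 10], but not in general [10, 11]. The recent work [10] reports that no exact expression is known for the general case. Upper and lower bounds that differ in general were given in [12] for no CSI and in [13, 14] for quantized feedback; [14] also treats a common message under a particular feedback rule. Achievable rates based on layered coding were derived in [15].

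In this paper, we remove the full CSI assumption from the ergodic result of [3]. We first give an explicit region that is an outer bound for every coherence length $T$, and is achievable up to a gap that depends on $T$ alone and tends to zero. The region has the form of that in [3], except that the power of the confidential signal is replaced by two nonincreasing functions of the channel gain. We next give a condition, satisfied under full CSI, under which the region is exact for every $T$. We then solve the optimization that describes the boundary. For finite $T$ and unordered gains, we determine the secrecy capacity region only to within the stated gap.

The proofs use several earlier ideas. The converse combines the auxiliary variables of [2, 3] with the relation between mutual information and minimum mean square error (MMSE) [16] and the single crossing property of the MMSE [17]. Tse and Yates [18] integrated the MMSE against the fading distributions to obtain a constant gap result for the fading broadcast channel without secrecy. Our codes are layered as in [15]. The limiting MMSE curves of superposition codes were found in [19, 20], and those of wire-tap codes were studied in [21]. The main new step is a tree code that realizes any two nested MMSE curves simultaneously, with an error in mutual information that is uniform in the gain, the power and the curves. The boundary is found with marginal utility functions as in [3, 22], together with a comparative statics argument of the kind used in [23].

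Logarithms are natural, and rates are in nats per complex symbol. We write $(x)^+=\max\{x,0\}$, and use $\wedge$ and $\vee$ for minimum and maximum.

Section 2 gives the model and the secrecy capacity region. Section 3 derives the optimal allocations, and Section 4 works out two examples. The longer proofs are in the appendices.

# 2 Block Fading BCCs

## 2.1 Channel Model

In block $i$, the source node sends $X_i\in\mathbb C^T$, and receiver $k$ observes

$$Y_{ki}=h_{ki}X_i+N_{ki},\qquad k=1,2. \tag{1}$$

The noise vectors $N_{ki}\sim\mathcal{CN}(0,\mathbf I)$ are i.i.d. and independent of the states and the input. The source node observes side information $\{S_i\}$, a stationary and ergodic process on a standard Borel space. Given this process, the pairs $\underline h_i=(h_{1i},h_{2i})$ are independent, and $\underline h_i$ is drawn from a fixed conditional distribution given $S_i$. Both receivers know $\Sigma_i=(S_i,\underline h_i)$. We define

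$$G_k=|h_k|^2,\qquad F_k(\gamma|s)=\Pr\{G_k>\gamma\mid S=s\},$$

and assume that $\mathrm E\log(1+G_k)<\infty$ for $k=1,2$.

The ergodic model of [3] is the case $T=1$, $S=\underline h$, with the noise variances absorbed into the gains. A constant $S$ gives i.i.d. block fading without CSI. Other choices of $S$ describe channel estimates or quantized feedback.

A code of $n$ blocks has independent uniform messages $W_0$ and $W_1$, with $e^{nTR_0}$ and $e^{nTR_1}$ values. A stochastic encoder maps $(W_0,W_1,S^n)$ to $X^n$, subject to

$$\frac1{nT}\sum_{i=1}^n\mathrm E\|X_i\|^2\le P,$$

where $P>0$. Receiver 1 decodes $(W_0,W_1)$, and receiver 2 decodes $W_0$. A pair $(R_0,R_1)$ is achievable if the error probability and the leakage $\frac1nI(W_1;Y_2^n,\Sigma^n)$ both tend to zero along a sequence of codes. This is the secrecy criterion of [3]. The *secrecy capacity region* $\mathcal C_T$ is the closure of the set of achievable pairs.

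## 2.2 Secrecy Capacity Region of Block Fading BCCs

A *profile* is a nonincreasing function $\rho:[0,\infty)\to[0,\infty)$. For a profile $\rho$, let

$$m_\rho(\gamma)=\frac{\rho(\gamma)}{1+\gamma\rho(\gamma)},\qquad J_\rho(g)=\int_0^g m_\rho(\gamma)\,d\gamma. \tag{2}$$

We identify a number $p$ with the constant profile, so that $J_p(g)=\log(1+pg)$.

A *policy* $\pi$ assigns to each $s$, measurably, a power $p(s)$ and two profiles $\rho_s$ and $\sigma_s$ such that

$$\sigma_s\le\rho_s\le p(s),\qquad \mathrm E\,p(S)\le P.$$

Its rates are

$$
\begin{aligned}
R_{0k}(\pi)&=\mathrm E\int_0^\infty F_k(\gamma|S)\big[m_{p(S)}(\gamma)-m_{\rho_S}(\gamma)\big]d\gamma,\qquad k=1,2,\\
R_1(\pi)&=\mathrm E\int_0^\infty\big[F_1(\gamma|S)-F_2(\gamma|S)\big]\big[m_{\rho_S}(\gamma)-m_{\sigma_S}(\gamma)\big]d\gamma.
\end{aligned}\tag{3}
$$

By Fubini's theorem,

$$\int_0^\infty F_k(\gamma|s)m_\rho(\gamma)\,d\gamma=\mathrm E[J_\rho(G_k)\mid S=s]. \tag{4}$$

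All terms in (3) are therefore finite, because $\log(1+pG)\le p+\log(1+G)$. We define

$$\mathcal R=\mathrm{cl}\bigcup_\pi\left\{\begin{array}{l}(R_0,R_1):\\ 0\le R_0\le\min\{R_{01}(\pi),R_{02}(\pi)\}\\ 0\le R_1\le R_1(\pi)\end{array}\right\}. \tag{5}$$

The rates $R_{0k}(\pi)$ are nonnegative. A negative $R_1(\pi)$ can be raised to zero without changing them, by setting $\sigma_s=\rho_s$.

**Theorem 1.** *For every $T\ge1$, the block fading BCC satisfies $\mathcal C_T\subseteq\mathcal R$. Conversely, if $(R_0,R_1)\in\mathcal R$, then*

$$\left(\Big(R_0-\frac{\log2}{T}\Big)^+,\ \Big(R_1-10\sqrt{\frac{\log(4T)}{T}}\Big)^+\right)\in\mathcal C_T. \tag{6}$$

*In particular, $\mathcal C_T$ converges to $\mathcal R$ in Hausdorff distance as $T\to\infty$, uniformly over the power, the fading distributions and the side information.*

The proof is given in Appendix A.

**Remark 1.** *The value $\rho_s(\gamma)$ can be read as the signal power that a receiver with gain $\gamma$ cannot resolve once it knows the common codeword. The value $\sigma_s(\gamma)$ is the power it cannot resolve once it also knows the confidential codeword. A nonzero $\sigma_s$ thus describes artificial noise, which a sufficiently strong receiver may be able to remove.*

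**Remark 2.** *The converse lets the encoder know $S^n$ in advance, whereas our codes use only $S_i$ in block $i$. Theorem 1 therefore holds for causal and noncausal side information alike.*

Some gap in (6) is unavoidable, and its dependence on $T$ is nearly the best possible.

**Proposition 1.** *Let $S$ be constant, $P=1$ and $G_1=1$, and let $G_2$ be $0$ or $2$ with equal probability. Then $(0,\frac12\log2)\in\mathcal R$, while every $(R_0,R_1)\in\mathcal C_T$ satisfies*

$$R_1\le\frac12\log2-\frac1{400\sqrt T}.$$

The proof is given in Appendix B.

## 2.3 Block Fading BCCs with Ordered Gains

We now give a class of channels for which the gap is zero. Let $A$ be the set of $s$ such that $F_1(\gamma|s)>F_2(\gamma|s)$ for some $\gamma$. We say that the gains are *ordered* if, for almost every $s\in A$,

$$F_2(\gamma|s)=\varphi_s(\gamma)F_1(\gamma|s)\quad\text{for some nonincreasing }\varphi_s:[0,\infty)\to[0,1]. \tag{7}$$

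Thus, given $S$, either $G_2$ is stochastically at least as large as $G_1$, or $G_1$ is larger than $G_2$ in the hazard rate order. The direction may depend on $S$.

**Corollary 1.** *If the gains are ordered, then for every $T\ge1$,*

$$\mathcal C_T=\mathcal R=\mathrm{cl}\bigcup\left\{\begin{array}{l}(R_0,R_1):\\ 0\le R_0\le\displaystyle\min_{k=1,2}\mathrm E\log\Big(1+\frac{p_0(S)G_k}{1+p_1(S)G_k}\Big)\\[2mm] 0\le R_1\le\displaystyle\mathrm E\log\frac{1+p_1(S)G_1}{1+p_1(S)G_2}\end{array}\right\}, \tag{8}$$

*where the union is over $p_0,p_1\ge0$ with $\mathrm E[p_0(S)+p_1(S)]\le P$ and $p_1=0$ on $A^c$.*

*Proof.* For achievability, apply Lemma 1 of Appendix A with independent $Q,Q'\sim\mathcal{CN}(0,\mathbf I)$, $U=(Q,Q')$ and $X=\sqrt{p_0(S)}\,Q+\sqrt{p_1(S)}\,Q'$. An allocation that meets the power constraint with equality is approached by scaling.

For the converse, by Theorem 1 it suffices to replace any policy by one with constant $\rho_s$ and with $\sigma_s=0$, without decreasing the rates (3). For $s\in A^c$, the contribution to $R_1(\pi)$ is at most zero, so we take $\rho_s=\sigma_s=0$. For $s\in A$, let $p_1\in[0,p(s)]$ be the unique solution of $\int F_1(m_{\rho_s}-m_{p_1})\,d\gamma=0$. Since $\rho_s$ is nonincreasing, $m_{\rho_s}-m_{p_1}$ is nonnegative before some $\gamma_0\in[0,\infty]$ and nonpositive after it. Choose $c$ with $\varphi_s\ge c$ before $\gamma_0$ and $\varphi_s\le c$ after it. Then

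$$\int F_2(m_{\rho_s}-m_{p_1})\,d\gamma=\int(\varphi_s-c)F_1(m_{\rho_s}-m_{p_1})\,d\gamma\ge0.$$

Also $\int(F_1-F_2)m_{\sigma_s}d\gamma\ge0$. Hence replacing $(\rho_s,\sigma_s)$ by $(p_1,0)$ preserves $R_{01}$ and does not decrease $R_{02}$ or $R_1$. Setting $p_0=p-p_1$ and using (4) gives (8). $\square$

**Remark 3.** *Under full CSI, $F_k(\gamma|S)=1\{\gamma<G_k\}$ and (7) holds with $\varphi_s=F_2$. The region (8) is then that of [3, Corollary 5]. The gains are also ordered whenever they are conditionally Rayleigh given $S$. This covers Rayleigh fading with no CSI, or with knowledge of the path losses and shadowing only.*

# 3 Block Fading BCCs: Optimal Power and Rate Allocation

The union in (5) is over pairs of monotone functions. We now show that its boundary is found by choosing two thresholds separately at each power level. For $t>0$, let $\kappa_t(\gamma)=(1+\gamma t)^{-2}$. For weights $\lambda=(\lambda_1,\lambda_2,\lambda_3)\ge0$, define the marginal utility

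$$u_\lambda(s,t)=\max_{0\le b\le a\le\infty}\left\{\lambda_3\int_b^a(F_1-F_2)\kappa_t\,d\gamma+\int_a^\infty(\lambda_1F_1+\lambda_2F_2)\kappa_t\,d\gamma\right\}, \tag{9}$$

where $F_k=F_k(\gamma|s)$, and let

$$\Gamma(\lambda)=\sup_{p\ge0:\ \mathrm E\,p(S)\le P}\ \mathrm E\int_0^{p(S)}u_\lambda(S,t)\,dt. \tag{10}$$

**Theorem 2.** *The region (5) is*

$$\mathcal R=\big\{(R_0,R_1)\ge0:\ (\lambda_1+\lambda_2)R_0+\lambda_3R_1\le\Gamma(\lambda)\ \text{ for all }\lambda\ge0\big\}. \tag{11}$$

*Moreover, $\Gamma(\lambda)$ is the maximum of $\lambda_1R_{01}(\pi)+\lambda_2R_{02}(\pi)+\lambda_3R_1(\pi)$ over all policies, and is attained as follows.*

*Power: The function $u_\lambda(s,\cdot)$ is nonincreasing. There are a level $\nu\ge0$ and an allocation $p^*$ such that $u_\lambda(s,t)\ge\nu$ for $t<p^*(s)$, $u_\lambda(s,t)\le\nu$ for $t>p^*(s)$, and $\mathrm E\,p^*(S)\le P$ with equality if $\nu>0$.*

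*Profiles: The problem (9) has a coordinatewise least maximizer $(a(s,t),b(s,t))$, which is nonincreasing in $t$. With $|\cdot|$ denoting length, the optimal profiles are*

$$\rho_s^*(\gamma)=\big|\{t\in(0,p^*(s)):a(s,t)>\gamma\}\big|,\qquad\sigma_s^*(\gamma)=\big|\{t\in(0,p^*(s)):b(s,t)>\gamma\}\big|. \tag{12}$$

The proof is given in Appendix C. Without a common message, the channel is the block fading wire-tap channel. Taking $\lambda=(0,0,1)$ and applying Theorem 1 gives the following result.

**Corollary 2.** *The secrecy capacity $C_T$ of the block fading wire-tap channel satisfies*

$$C_\infty-10\sqrt{\log(4T)/T}\le C_T\le C_\infty,$$

*where*

$$C_\infty=\max_{\mathrm E\,p(S)\le P}\ \mathrm E\int_0^{p(S)}\left[\max_{0\le b\le a\le\infty}\int_b^a\frac{F_1(\gamma|S)-F_2(\gamma|S)}{(1+\gamma t)^2}\,d\gamma\right]dt. \tag{13}$$

*In particular, without CSI at the source node,*

$$C_\infty=\int_0^P\left[\max_{0\le b\le a\le\infty}\int_b^a\frac{\Pr\{G_1>\gamma\}-\Pr\{G_2>\gamma\}}{(1+\gamma t)^2}\,d\gamma\right]dt. \tag{14}$$

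**Remark 4.** *If $S=h_1$, the interval $[0,G_1]$ is optimal for all $t$. Then (13) becomes the maximum of $\mathrm E\big(\log\frac{1+p(S)G_1}{1+p(S)G_2}\big)^+$, which is the formula of [8].*

**Remark 5.** *In the absence of jamming, the bounds of [12] for no CSI are*

$$\Big(\mathrm E\log\frac{1+PG_1}{1+PG_2}\Big)^+\le C_\infty\le\min\mathrm E\Big(\log\frac{1+PG_1}{1+PG_2}\Big)^+, \tag{15}$$

*where the minimum is over couplings of $G_1$ and $G_2$. The lower bound amounts to using in (14) either the whole half-line for all $t$ or the empty interval for all $t$. The upper bound equals $\int(F_1-F_2)^+m_P\,d\gamma$, and amounts to integrating over the set $\{F_1>F_2\}$, which need not be an interval.*

# 4 Examples

We first consider independent Rayleigh fading with quantized feedback. The half-line is divided into intervals, and $S$ is the interval $[\tau,\tau')$ that contains $G_1$. Let $\mathrm EG_1=1$ and $\mathrm EG_2=\beta$. Then $F_1(\gamma|s)$ equals $1$ below $\tau$, equals $(e^{-\gamma}-e^{-\tau'})/(e^{-\tau}-e^{-\tau'})$ on $[\tau,\tau')$, and vanishes afterwards. The function $\log F_1$ is concave, $\log F_2=-\gamma/\beta$ is linear, and both vanish at $0$. Hence $\{F_1>F_2\}$ is an interval $(0,a_s)$ with $a_s\in[0,\infty]$, and (13) gives

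$$C_\infty=\max_{\mathrm E\,p(S)\le P}\mathrm E\int_0^{a_S}\big[F_1(\gamma|S)-e^{-\gamma/\beta}\big]\frac{p(S)}{1+\gamma p(S)}\,d\gamma.$$

This gives the exact value, for each such quantizer, of the quantity bounded in [14, Theorem 1] for one legitimate receiver. The lower bound there matches the rate in each block to the left endpoint $\tau$. The optimal rate is matched to the crossing point $a_s$, which exceeds $\tau$ whenever $\tau>0$.

We next give a channel without CSI for which the optimal interval changes with the power level. Let $G_1$ be $1$ or $5$ with probabilities $2/3$ and $1/3$. Let $G_2$ be $0$ or $2$ with probabilities $1/3$ and $2/3$. On $[0,1)$, $[1,2)$ and $[2,5)$, the difference $F_1-F_2$ equals $1/3$, $-1/3$ and $1/3$. The integrals of $\kappa_t$ over these intervals are

$$\frac1{1+t},\qquad\frac1{(1+t)(1+2t)},\qquad\frac3{(1+2t)(1+5t)}.$$

The best interval in (14) is therefore $[0,5]$ for $t<1$ and $[0,1]$ for $t>1$. Thus

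$$C_\infty=\frac13\log(1+P)+\frac13\log\frac43\qquad\text{for }P\ge1.$$

Both inequalities in (15) are strict for $P>1$. As $P\to\infty$, the two bounds have the same form as $C_\infty$, with $4/3$ replaced by $5/4$ and $5/2$.

# 5 Conclusions

We have extended the ergodic secrecy capacity region of the fading BCC from full CSI to arbitrary side information at the source node. The region is exact for all fading distributions in the limit of long coherence blocks, and for every coherence length when the gains are ordered. In the remaining cases it is accurate to within a universal gap, whose worst-case order lies between $T^{-1/2}$ and $(\log T/T)^{1/2}$. Its boundary is attained by water-filling on a marginal utility that is computed from two thresholds. An explicit description of the exact region for unordered gains at a fixed $T$ remains open.

# Appendix

# A Proof of Theorem 1

## A.1 Coding across blocks

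We need the achievability part of [2] for our model, and include the standard argument.

**Lemma 1.** *Let $U$ be independent of $\Sigma$, let $Q$ be a function of $U$, and let $X\in\mathbb C^T$ be drawn from a conditional distribution given $(U,S)$, with $\mathrm E\|X\|^2<TP$. Then $\mathcal C_T$ contains every nonnegative pair with*

$$TR_0\le\min_kI(Q;Y_k|\Sigma),\qquad TR_1\le\big(I(U;Y_1|Q,\Sigma)-I(U;Y_2|Q,\Sigma)\big)^+.$$

*Proof.* We omit a message whose bound is zero, and otherwise may assume strict inequality. Fix $\eta>0$, and let $W'$ be a uniform dummy message of rate $R'=(I(U;Y_2|Q,\Sigma)/T-\eta)^+$. Draw codewords $q^n(w_0)$ i.i.d. from the distribution of $Q$. On each of them, draw codewords $u^n(w_0,w_1,w')$ from that of $U$ given $Q$. Call this codebook $\mathcal B$. The encoder generates $X_i$ from $(u_i,S_i)$.

Averaged over $\mathcal B$, the transmitted and received variables form a stationary ergodic process. Given $\Sigma^n$ they are independent across blocks, so the conditional information densities are sums to which the ergodic theorem applies. Threshold decoding therefore has vanishing error probability in each of the following tasks:

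- both receivers decode $W_0$;
- receiver 1 decodes $(W_1,W')$, since $T(R_1+R')<I(U;Y_1|Q,\Sigma)$;
- receiver 2 decodes $W'$ when given $(W_0,W_1)$.

By the last of these and Fano's inequality,

$$
\begin{aligned}
I(W_1;Y_2^n,\Sigma^n|\mathcal B)&\le I(W_1,W';Y_2^n|W_0,\Sigma^n,\mathcal B)-I(W';Y_2^n|W_0,W_1,\Sigma^n,\mathcal B)\\
&\le nI(U;Y_2|Q,\Sigma)-nTR'+o(n)\le nT\eta+o(n).
\end{aligned}
$$

Write $\mathrm E\|X\|^2=(1-\zeta)TP$. By Markov's inequality, $\mathcal B$ meets the power constraint with probability at least $\zeta$. Its error probability and its leakage each exceed $3/\zeta$ times their mean with probability at most $\zeta/3$. Hence some codebook meets all three requirements. Letting $\eta\to0$ slowly with $n$ completes the proof. $\square$

## A.2 A tree code within one block

Fix $p>0$ and set

$$\epsilon=\frac{\log2}T,\qquad L=\log(4T),\qquad\Delta=3\sqrt{L/T},\qquad t_j=pe^{-\epsilon j}\quad(j\ge0).$$

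A *word* is a sequence $\mathbf w=w_0w_1\cdots$ of letters $\mathsf R$, $\mathsf M$, $\mathsf C$ in which all but finitely many letters are $\mathsf C$. The letters stand for randomization, confidential message and common message. Let $c_j$ be the number of letters $\mathsf C$ before position $j$, and define

$$\Psi_{\mathbf w}(g)=\inf_{j\ge0}\ \log\big(e^{\epsilon(j-c_j)}+gp\,e^{-\epsilon c_j}\big). \tag{16}$$

A position that carries $\mathsf R$ or $\mathsf M$ is a *digit*, and $D$ is the set of digits. A *segment* is a maximal run of consecutive digits. Each digit has a *depth*:

- the depth of an $\mathsf M$ digit is the first position of its segment;
- the depth of an $\mathsf R$ digit is the first position of the maximal run of letters $\mathsf R$ that contains it.

For $\omega\in\{0,1\}^D$, let $\omega^{[j]}$ be its restriction to the digits of depth at most $j$. For every $j\ge0$ and every possible value $v$ of $\omega^{[j]}$, draw $\xi_j(v)\sim\mathcal{CN}(0,(t_j-t_{j+1})\mathbf I)$ independently. Let $Q$ be the collection of these vectors. With $\Omega$ uniform on $\{0,1\}^D$ and independent of $Q$, put

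$$x(\omega)=\sum_{j\ge0}\xi_j(\omega^{[j]}),\qquad X=x(\Omega).$$

The series converge almost surely, and $X\sim\mathcal{CN}(0,p\mathbf I)$.

**Lemma 2.** *Let $Y=\sqrt g\,X+N$, where $N\sim\mathcal{CN}(0,\mathbf I)$ is independent of $(Q,\Omega)$. For every word and every $g\ge0$,*

$$\Psi_{\mathbf w}(g)-\Delta\le\frac1TI(X;Y|Q)\le\Psi_{\mathbf w}(g).$$

*Proof.* Write $\Psi=\Psi_{\mathbf w}(g)$. Let $n_j$ be the number of digits of depth less than $j$, and let

$$X_{<j}=\sum_{i<j}\xi_i(\Omega^{[i]}),\qquad\psi_j=\epsilon n_j+\log(1+gt_j).$$

We allow $j=\infty$, with $t_\infty=0$, $n_\infty=|D|$ and $X_{<\infty}=X$. For each $j$,

$$Z_j:=\frac{Y-\sqrt g\,X_{<j}}{\sqrt{1+gt_j}}\sim\mathcal{CN}(0,\mathbf I).$$

*Upper bound.* Given $Q$, the vector $X_{<j}$ takes at most $2^{n_j}$ values. Hence

$$I(X;Y|Q)\le H(X_{<j}|Q)+h(Y-\sqrt g\,X_{<j})-h(N)\le T\psi_j.$$

For a finite $j$, let $j'\le j$ be the least position with $c_{j'}=c_j$. Either $j'=0$ or $w_{j'-1}=\mathsf C$, so $n_{j'}=j'-c_j$. Therefore $\psi_{j'}=\log(e^{\epsilon(j'-c_j)}+gp\,e^{-\epsilon c_j})$, which is at most the $j$th term of (16). The upper bound follows.

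*A counting bound.* Let $\Lambda$ be the finite set consisting of $\infty$ and the depths of all digits. We claim that

$$\psi_j\ge\Psi\quad(j\in\Lambda),\qquad\sum_{j\in\Lambda}e^{\Psi-\psi_j}\le16T^2. \tag{17}$$

For finite $j$, write $n_j=j-c_j+r_j$. Here $r_j\ge0$ counts the digits at positions at least $j$ that have depth less than $j$. Then

$$e^{\psi_j}=e^{\epsilon r_j}\big(e^{\epsilon(j-c_j)}+gp\,e^{-\epsilon c_j}\big)\ge e^\Psi. \tag{18}$$

Also $\psi_\infty\ge\Psi$, since $\psi_\infty$ is the limit of the terms of (16).

To bound the sum, let $B=(1-e^{-\epsilon})^{-1}$. We have $B\le2T$, because $1-2^{-y}\ge y/2$ on $[0,1]$.

Consider first the $j\in\Lambda$ with $gt_j\le1$. For these,

$$e^{\Psi-\psi_j}\le e^{\Psi-\epsilon n_j}\le2.$$

The integers $n_j$ are distinct for distinct $j\in\Lambda$. By summing a geometric series, these terms contribute at most $2B$.

Consider next the $j\in\Lambda$ with $gt_j>1$. The second summand in the $j$th term of (16) is now the larger one, so

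$$y_j:=\frac{e^{\Psi+\epsilon c_j}}{gp}\le2.$$

By (18), $e^{\Psi-\psi_j}\le e^{-\epsilon r_j}y_j$. If $j$ starts a segment, then $r_j=0$. Otherwise $j$ starts a run of letters $\mathsf R$, and $r_j$ is the number of letters $\mathsf M$ after $j$ in its segment. This number differs for different runs in one segment. Thus $\sum e^{-\epsilon r_j}\le1+B$ within each segment. The integer $c_j$ is constant on a segment and differs between segments, so the values $y_j$, taken once per segment, sum to at most $2B$. These terms therefore contribute at most $2B(1+B)$.

The total is at most $2B(2+B)\le16T^2$, which proves (17).

*Lower bound.* The density of $Y$ given $Q$ is

$$f(y|Q)=2^{-|D|}\sum_\omega\pi^{-T}e^{-\|y-\sqrt g\,x(\omega)\|^2}.$$

Let $\mathcal F$ be generated by $\Omega$, $N$ and the vectors $\xi_j(\Omega^{[j]})$, $j\ge0$. Classify each $\omega$ by the least depth $j\in\Lambda$ of a digit at which it differs from $\Omega$, with $j=\infty$ for $\omega=\Omega$. Class $j$ contains at most a fraction $2^{-n_j}$ of all $\omega$. For $\omega$ in this class, $x(\omega)$ has distribution $\mathcal{CN}(X_{<j},t_j\mathbf I)$ given $\mathcal F$. Hence

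$$\mathrm E[f(Y|Q)\mid\mathcal F]\le\pi^{-T}\sum_{j\in\Lambda}e^{-T\psi_j-\|Z_j\|^2}.$$

Since $I(X;Y|Q)=-\mathrm E\log f(Y|Q)-T\log(\pi e)$, Jensen's inequality gives

$$T\Psi-I(X;Y|Q)\le\mathrm E\log\sum_{j\in\Lambda}\alpha_j,\qquad\alpha_j=e^{T(\Psi-\psi_j)+T-\|Z_j\|^2}.$$

Let $1/T\le\theta\le1$. Then $(\sum\alpha_j)^\theta\le\sum\alpha_j^\theta$, and

$$\mathrm E\,e^{\theta(T-\|Z_j\|^2)}=e^{\theta T}(1+\theta)^{-T}\le e^{T\theta^2/2}.$$

Also $e^{\theta T(\Psi-\psi_j)}\le e^{\Psi-\psi_j}$ by the first part of (17). Jensen's inequality and the second part of (17) now give

$$\mathrm E\log\sum_j\alpha_j\le\frac1\theta\log\sum_j\mathrm E\,\alpha_j^\theta\le\frac{T\theta}2+\frac{2L}\theta.$$

Take $\theta=\min\{1,\sqrt{L/T}\}$. If $L\le T$, the right side is $\frac52\sqrt{TL}$. If $L>T$, it is at most $(\frac12+2\sqrt{\log4})\sqrt{TL}$, because $L\le T\log4$. In both cases it is at most $3\sqrt{TL}=T\Delta$. $\square$

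## A.3 Achievability

We now choose a word that follows two given profiles.

**Lemma 3.** *Let $\sigma\le\rho\le p$ be profiles that vanish for large $\gamma$. There exist $(Q,U,X)$, with $Q$ a function of $U$ and $X\sim\mathcal{CN}(0,p\mathbf I)$, such that for all $g\ge0$ and $Y=\sqrt g\,X+N$,*

$$\frac1TI(Q;Y)\ge\log(1+pg)-J_\rho(g)-\epsilon, \tag{19}$$

$$-4\epsilon-\Delta\le\frac1TI(U;Y|Q)-\big[J_\rho(g)-J_\sigma(g)\big]\le2\epsilon+\Delta. \tag{20}$$

*Proof.* The case $p=0$ is trivial, so let $p>0$. On the strip of points $(\gamma,\tau)\in[0,\infty)\times(0,p]$, consider the measure $d\mu=(1+\gamma\tau)^{-2}d\gamma\,d\tau$. Let $E_\rho=\{\tau<\rho(\gamma)\}$. Direct integration gives

$$\mu(E_\rho\cap\{\gamma\le g\})=J_\rho(g),\qquad\mu([0,g]\times(0,t])=\log(1+gt),\qquad\mu\{\tau>t\}=\log(p/t).$$

The set $E_\rho\cap\{\gamma\le g\}$ is covered by the disjoint sets $E_\rho\cap\{\tau>t\}$ and $[0,g]\times(0,t]$. For $t=\rho(g)>0$, it equals their union up to a null set, because $\rho$ is nonincreasing. If $\rho(g)=0$, the excess measure tends to zero as $t\to0$. Therefore

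$$J_\rho(g)=\inf_{0<t\le p}\big[\mu(E_\rho\cap\{\tau>t\})+\log(1+gt)\big], \tag{21}$$

and likewise for $\sigma$.

For $x\ge0$, let $f_{\mathsf R}(x)$, $f_{\mathsf M}(x)$ and $f_{\mathsf C}(x)$ be the measures of the parts of $\{\tau>pe^{-x}\}$ that lie in $E_\sigma$, in $E_\rho\setminus E_\sigma$ and outside $E_\rho$, respectively. These functions are continuous and nondecreasing, and their sum is $x$. The first two are bounded, since $\rho$ vanishes for large $\gamma$. By (21),

$$
\begin{aligned}
J_\rho(g)&=\inf_{x\ge0}\log\big(e^{f_{\mathsf R}(x)+f_{\mathsf M}(x)}+gp\,e^{-f_{\mathsf C}(x)}\big),\\
J_\sigma(g)&=\inf_{x\ge0}\log\big(e^{f_{\mathsf R}(x)}+gp\,e^{-f_{\mathsf M}(x)-f_{\mathsf C}(x)}\big).
\end{aligned}\tag{22}
$$

For each letter $\ell$ and each integer $i\ge1$, place a mark $\ell$ at the first $x$ with $f_\ell(x)=i\epsilon$, if there is one. Read the marks in increasing order of $x$, breaking ties arbitrarily. This gives a word $\mathbf w$. Let $K_\ell(j)$ count the letters $\ell$ before position $j$. Say that $j$ and $x$ *match* if

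$$0\le f_\ell(x)-\epsilon K_\ell(j)\le\epsilon\qquad\text{for all three letters }\ell.$$

Every $x$ matches the number of marks in $[0,x]$, and every $j$ matches the location of the mark $w_j$. Let $\mathbf w'$ be obtained from $\mathbf w$ by changing each $\mathsf M$ to $\mathsf C$. Comparing matching terms of (16) and (22) gives

$$-2\epsilon\le\Psi_{\mathbf w}(g)-J_\rho(g)\le\epsilon,\qquad-\epsilon\le\Psi_{\mathbf w'}(g)-J_\sigma(g)\le2\epsilon. \tag{23}$$

Let $(Q,X)$ be the tree code of $\mathbf w$, and let $U$ consist of $Q$ and the values of $\Omega$ on the $\mathsf M$ digits. The $\mathsf R$ digits have the same depths in $\mathbf w$ and $\mathbf w'$. Hence, for any fixed values of the $\mathsf M$ digits, the vectors $\xi_j(v)$ consistent with those values form a tree code of $\mathbf w'$. The remaining vectors are independent of that code, of $\Omega$ and of $N$. Lemma 2 thus applies to $I(X;Y|Q)$ with the word $\mathbf w$, and to $I(X;Y|U)$ with the word $\mathbf w'$. Finally,

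$$I(Q;Y)=T\log(1+pg)-I(X;Y|Q),\qquad I(U;Y|Q)=I(X;Y|Q)-I(X;Y|U).$$

Combining these identities with Lemma 2 and (23) gives (19) and (20). $\square$

To prove (6), fix a policy $\pi$ and $\eta>0$. We first reduce to countably many triples $(p,\rho,\sigma)$. Let $\mathcal Z$ be the countable set of triples $\sigma\le\rho\le p$ in which $p$ is rational and the profiles are rational-valued step functions that vanish for large $\gamma$ and have finitely many jumps, all at rational points.

Any triple is approximated by the members

$$\Big(d_l(p),\ \ d_l\big(\rho(\lfloor l\gamma\rfloor/l)\big)1\{\gamma<l\},\ \ d_l\big(\sigma(\lfloor l\gamma\rfloor/l)\big)1\{\gamma<l\}\Big)$$

of $\mathcal Z$, where $d_l(y)=(\lceil ly\rceil-1)^+/l$. The profiles converge almost everywhere as $l\to\infty$. For almost every $s$, the three integrals in (3) then converge by dominated convergence.

Enumerate $\mathcal Z$. Let $z(s)$ be its first member whose three integrals at $s$ are within $\eta$ of those of $\pi$, and whose power is zero or less than $p(s)$. The map $z$ is measurable, and its average power is less than $P$.

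Take the variables $(Q^z,U^z,X^z)$ of Lemma 3 independently for all $z\in\mathcal Z$, and independently of $\Sigma$. Set $Q=(Q^z)_z$, $U=(U^z)_z$ and $X=X^{z(S)}$. Apply (19) and (20) with $g=G_k$, average over $\Sigma$, and use (4). This gives

$$
\begin{aligned}
\tfrac1TI(Q;Y_k|\Sigma)&\ge R_{0k}(\pi)-\eta-\epsilon,\\
\tfrac1T\big[I(U;Y_1|Q,\Sigma)-I(U;Y_2|Q,\Sigma)\big]&\ge R_1(\pi)-\eta-6\epsilon-2\Delta.
\end{aligned}
$$

Since $6\epsilon\le3\sqrt{\log4}\,\sqrt{L/T}$, we have $6\epsilon+2\Delta\le10\sqrt{L/T}$. Now (6) follows from Lemma 1 by letting $\eta\to0$ and using that $\mathcal C_T$ is closed.

## A.4 Converse

We use the following result of [16]. Let $\mathrm E\|X\|^2<\infty$, let $N\sim\mathcal{CN}(0,\mathbf I)$ be independent of $(V,X)$, and put

$$M_V(\gamma)=\frac1T\mathrm E\big\|X-\mathrm E[X\mid V,\sqrt\gamma X+N]\big\|^2.$$

Then

$$\frac1TI(X;\sqrt gX+N\mid V)=\int_0^gM_V(\gamma)\,d\gamma. \tag{24}$$

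The next lemma is a form of the single crossing property [17].

**Lemma 4.** *A function $m:[0,\infty)\to[0,\infty)$ equals $m_\rho$ for some profile $\rho$ if and only if*

$$m(\gamma')\le\frac{m(\gamma)}{1+(\gamma'-\gamma)m(\gamma)}\qquad\text{for }0\le\gamma\le\gamma'. \tag{25}$$

*In that case $\rho\le m(0)$. The function $M_V$ satisfies (25).*

*Proof.* With $1/0=\infty$, condition (25) says that $1/m(\gamma)-\gamma$ is nondecreasing. By (2), this function is $1/\rho$. This proves the first two statements.

For the last one, an observation of $X$ at gain $\gamma'$ is equivalent to two observations with independent noises at gains $\gamma$ and $\gamma'-\gamma$. Let $\hat X$ be the conditional mean of $X$ given $V$ and the first observation. Subtracting $\sqrt{\gamma'-\gamma}\,\hat X$ from the second leaves $\sqrt{\gamma'-\gamma}\,(X-\hat X)+N'$. The best scalar multiple of this vector estimates $X-\hat X$ with mean square error per symbol equal to the right side of (25). $\square$

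Consider a sequence of codes that achieves $(R_0,R_1)$. Let $\tilde Y_{ki}=(\underline h_i,Y_{ki})$. Following [2, 3], define

$$Q_i=(S^n,W_0,\tilde Y_1^{i-1},\tilde Y_{2,i+1}^n),\qquad U_i=(Q_i,W_1).$$

Given $S_i$, the pair $(U_i,X_i)$ is independent of $(\underline h_i,N_{1i},N_{2i})$. Apply Fano's inequality and the chain rule, forwards for $k=1$ and backwards for $k=2$. This gives

$$nTR_0-o(n)\le I(W_0;\tilde Y_k^n|S^n)\le\sum_iI(Q_i;Y_{ki}|\Sigma_i).$$

By secrecy and Fano's inequality,

$$I(W_1;\tilde Y_2^n|W_0,S^n)\le I(W_1;\tilde Y_2^n|S^n)+H(W_0|\tilde Y_2^n,S^n)=o(n).$$

Therefore

$$
\begin{aligned}
nTR_1-o(n)&\le I(W_1;\tilde Y_1^n|W_0,S^n)-I(W_1;\tilde Y_2^n|W_0,S^n)\\
&\overset{(a)}=\sum_i\big[I(W_1;\tilde Y_1^i,\tilde Y_{2,i+1}^n|W_0,S^n)-I(W_1;\tilde Y_1^{i-1},\tilde Y_{2,i}^n|W_0,S^n)\big]\\
&\overset{(b)}=\sum_i\big[I(U_i;Y_{1i}|Q_i,\Sigma_i)-I(U_i;Y_{2i}|Q_i,\Sigma_i)\big],
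\end{aligned}
$$

where $(a)$ is a telescoping sum, and $(b)$ uses the chain rule and the conditional independence of $\underline h_i$.

Choose $i$ uniformly at random and append it to $Q_i$ and $U_i$. We obtain $(Q,U,X)$ such that $Q$ is a function of $U$, the pair $(U,X)$ is independent of $\underline h$ given $S$, and $\mathrm E\|X\|^2\le TP$. They satisfy

$$
\begin{aligned}
TR_0-o(1)&\le I(X;Y_k|\Sigma)-I(X;Y_k|Q,\Sigma),\qquad k=1,2,\\
TR_1-o(1)&\le\big[I(X;Y_1|Q,\Sigma)-I(X;Y_1|U,\Sigma)\big]-\big[I(X;Y_2|Q,\Sigma)-I(X;Y_2|U,\Sigma)\big].
\end{aligned}\tag{26}
$$

Let $p(s)=\mathrm E[\|X\|^2|S=s]/T$, and compute $M_Q$ and $M_U$ conditionally on $S=s$. We have $M_U\le M_Q$ and $M_Q(0)\le p(s)$. By Lemma 4, $M_Q=m_{\rho_s}$ and $M_U=m_{\sigma_s}$ for profiles $\sigma_s\le\rho_s\le p(s)$. This defines a policy $\pi_n$. By (24),

$$I(X;Y_k|Q,\Sigma)=T\,\mathrm EJ_{\rho_S}(G_k),\qquad I(X;Y_k|U,\Sigma)=T\,\mathrm EJ_{\sigma_S}(G_k).$$

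The Gaussian maximum entropy bound gives $I(X;Y_k|\Sigma)\le T\,\mathrm E\log(1+p(S)G_k)$. Substituting in (26) and using (4), we obtain $R_0\le R_{0k}(\pi_n)+o(1)$ and $R_1\le R_1(\pi_n)+o(1)$. Hence $(R_0,R_1)\in\mathcal R$. $\square$

# B Proof of Proposition 1

Here $F_1-F_2$ equals $1/2$ on $[0,1)$, equals $-1/2$ on $[1,2)$, and vanishes afterwards. The policy $p=1$, $\rho=1_{[0,1)}$, $\sigma=0$ has $R_1(\pi)=\frac12\log2$.

For the upper bound, take the variables of Section A.4 and put $d=M_Q-M_U$. Then $0\le d(\gamma)\le1/(1+\gamma)$, and

$$R_1\le\frac12\int_0^1d(\gamma)\,d\gamma-\frac12\int_1^2d(\gamma)\,d\gamma+o(1). \tag{27}$$

We show that $d$ cannot fall abruptly at $\gamma=1$. Bounds of this type on the width of MMSE transitions appear in [24].

Let $0<x\le x_0=1/(50\sqrt T)$, and put $\gamma=1-x$ and $\gamma'=1+x$. Then $y:=\gamma'/\gamma-1\le2/(49\sqrt T)$. Let $Y'=X+N/\sqrt{\gamma'}$, and let

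$$\mathcal E=\|X-\mathrm E[X|Q,Y']\|^2=\frac1{\gamma'}\|N-\mathrm E[N|Q,Y']\|^2.$$

Conditional expectation contracts the $L^4$ norm, and $\mathrm E\|N\|^4=T(T+1)$. Hence $\sqrt{\mathrm E\,\mathcal E^2}\le4\sqrt2\,T$.

Let $\mathcal L$ be the ratio of the density of $\mathcal{CN}(0,\mathbf I/\gamma)$ to that of $\mathcal{CN}(0,\mathbf I/\gamma')$, evaluated at $N/\sqrt{\gamma'}$. Then

$$\mathrm E(\mathcal L-1)^2=(1-y^2)^{-T}-1\le\frac{Ty^2}{1-Ty^2}\le\frac4{2397}.$$

Using the estimator designed for gain $\gamma'$ at gain $\gamma$ shows that $TM_Q(\gamma)\le\mathrm E[\mathcal E\mathcal L]$. By the Cauchy–Schwarz inequality,

$$M_Q(1-x)-M_Q(1+x)\le\frac1T\mathrm E[\mathcal E(\mathcal L-1)]\le4\sqrt2\,\sqrt{\frac4{2397}}<\frac14.$$

Since $M_U$ is nonincreasing, it follows that $d(1-x)-d(1+x)\le1/4$. By (27),

$$\frac12\log2-R_1+o(1)\ge\frac12\int_0^{x_0}\Big[\frac1{2-x}-d(1-x)+d(1+x)\Big]dx\ge\frac{x_0}8=\frac1{400\sqrt T}.\qquad\square$$

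# C Proof of Theorem 2

Fix $\lambda$ and $s$. For $0\le b\le a\le\infty$, let

$$f_{a,b}=\lambda_3(F_1-F_2)1_{[b,a)}+(\lambda_1F_1+\lambda_2F_2)1_{[a,\infty)},$$

so that $u_\lambda(s,t)=\max_{b\le a}\int f_{a,b}\,\kappa_t\,d\gamma$.

**Upper bound.** We have $m_\rho(\gamma)=\int_0^{\rho(\gamma)}\kappa_t(\gamma)\,dt$. For any policy and any $t$, the sets $\{\gamma:\rho_s(\gamma)>t\}$ and $\{\gamma:\sigma_s(\gamma)>t\}$ are initial intervals, with right endpoints $a_t\ge b_t$. By Fubini's theorem, the contribution of $s$ to $\lambda_1R_{01}+\lambda_2R_{02}+\lambda_3R_1$ is

$$\int_0^{p(s)}\int_0^\infty f_{a_t,b_t}\,\kappa_t\,d\gamma\,dt\le\int_0^{p(s)}u_\lambda(s,t)\,dt. \tag{28}$$

Thus no policy exceeds $\Gamma(\lambda)$. To attain (28) with profiles, we need maximizers that are monotone in $t$.

**Monotonicity.** The function $f_{a,b}$ is the sum of a term that depends only on $a$ and a term that depends only on $b$. Hence

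$$f_{a,b}+f_{a',b'}=f_{a\vee a',\,b\vee b'}+f_{a\wedge a',\,b\wedge b'}. \tag{29}$$

The objective in (9) is continuous on a compact set. By (29), its set of maximizers is closed under coordinatewise minima, and so has a least element $(a(s,t),b(s,t))$. This element is measurable in $(s,t)$. Indeed, $a(s,t)\le c$ exactly when the extra constraint $a\le c$ leaves the maximum unchanged, and likewise for $b$.

Let $t<t'$. The ratio $\kappa_{t'}/\kappa_t$ is continuous and nonincreasing in $\gamma$, and equals $1$ at $\gamma=0$. It therefore equals $\Pr\{\Xi>\gamma\}$ for a random variable $\Xi\in(0,\infty]$. For bounded $f$, this gives

$$\int_0^\infty f\kappa_{t'}\,d\gamma=\mathrm E\int_0^\Xi f\kappa_t\,d\gamma. \tag{30}$$

Let $(a,b)$ and $(a',b')$ be the least maximizers at $t$ and $t'$, and put $\delta=f_{a,b}-f_{a\vee a',\,b\vee b'}$. For every $x\in[0,\infty]$,

$$f_{a,b}-\delta\,1_{[0,x)}=f_{a\vee(a'\wedge x),\ b\vee(b'\wedge x)},$$

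and the pair on the right is feasible. Optimality of $(a,b)$ at $t$ gives $\int_0^x\delta\kappa_t\,d\gamma\ge0$ for all $x$. By (30), $\int\delta\kappa_{t'}\,d\gamma\ge0$. By (29), $\delta=f_{a\wedge a',\,b\wedge b'}-f_{a',b'}$, so $(a\wedge a',b\wedge b')$ is also a maximizer at $t'$. Since $(a',b')$ is the least one, $a'\le a$ and $b'\le b$.

It follows that the profiles (12) have $(a_t,b_t)=(a(s,t),b(s,t))$ for almost every $t<p^*(s)$. They attain equality in (28).

Moreover, $f_{a',b'}1_{[0,x)}\le f_{a'\wedge x,\,b'\wedge x}$ for every $x$. Together with (30), this gives $u_\lambda(s,t')\le u_\lambda(s,t)$.

**Power allocation.** We have $0\le u_\lambda(s,t)\le(\lambda_1+\lambda_2+\lambda_3)/t$. Let $p_\nu^-(s)$ and $p_\nu^+(s)$ be the lengths of $\{t:u_\lambda(s,t)>\nu\}$ and $\{t:u_\lambda(s,t)\ge\nu\}$. Both are bounded in $s$ when $\nu>0$. Set

$$\nu=\inf\{\nu'>0:\ \mathrm E\,p_{\nu'}^-(S)\le P\}.$$

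By monotone convergence, $\mathrm E\,p_\nu^-(S)\le P$. If $\nu=0$, take $p^*=p_0^-$. If $\nu>0$, bounded convergence gives $\mathrm E\,p_\nu^+(S)\ge P$, and we take for $p^*$ a convex combination of $p_\nu^-$ and $p_\nu^+$ with mean $P$.

In both cases $p^*(s)$ maximizes $\int_0^p(u_\lambda(s,t)-\nu)\,dt$ over $p\ge0$, and $\nu(P-\mathrm E\,p^*(S))=0$. Hence $p^*$ attains (10), and the policy $(p^*,\rho^*,\sigma^*)$ attains $\Gamma(\lambda)$.

**The region.** Let $\mathcal K$ be the closure of the set of points in $\mathbb R^3$ that lie coordinatewise below $(R_{01}(\pi),R_{02}(\pi),R_1(\pi))$ for some policy $\pi$. We show that $\mathcal K$ is convex.

Given two policies, form the same convex combination of their powers, of their functions $m_{\rho_s}$, and of their functions $m_{\sigma_s}$. Condition (25) is preserved, because its right side is concave in $m(\gamma)$. By Lemma 4, the result is again a policy. The rates (3) are linear in $m_{\rho_s}$ and $m_{\sigma_s}$, and concave in $p$. So the new rates are at least the convex combination of the old ones.

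Thus $\mathcal K$ is closed, convex and closed under decreasing coordinates. It is therefore the intersection of the half-spaces $\{x:\lambda\cdot x\le\Gamma(\lambda)\}$ over $\lambda\ge0$. By the observation following (5), a nonnegative pair $(R_0,R_1)$ lies in $\mathcal R$ if and only if $(R_0,R_0,R_1)\in\mathcal K$. This proves (11). $\square$

# References

[1] A. D. Wyner. The wire-tap channel. *Bell Syst. Tech. J.*, 54(8):1355–1387, 1975.

[2] I. Csiszár and J. Körner. Broadcast channels with confidential messages. *IEEE Trans. Inform. Theory*, 24(3):339–348, 1978.

[3] Y. Liang, H. V. Poor, and S. Shamai (Shitz). Secure communication over fading channels. *IEEE Trans. Inform. Theory*, 54(6), 2008. Numbering refers to the arXiv version of January 2007.

[4] H. D. Ly, T. Liu, and Y. Liang. Multiple-input multiple-output Gaussian broadcast channels with common and confidential messages. arXiv:0907.2599.

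[5] E. Ekrem and S. Ulukus. Capacity region of Gaussian MIMO broadcast channels with common and confidential messages. arXiv:1002.5026.

[6] R. Liu, T. Liu, H. V. Poor, and S. Shamai (Shitz). MIMO Gaussian broadcast channels with confidential and common messages. arXiv:1001.2806.

[7] R. K. Farsani. Capacity bounds for wireless ergodic fading broadcast channels with partial CSIT. arXiv:1302.5696.

[8] P. K. Gopala, L. Lai, and H. El Gamal. On the secrecy capacity of fading channels. *IEEE Trans. Inform. Theory*, 54(10), 2008.

[9] P.-H. Lin, E. A. Jorswieck, R. F. Schaefer, M. Mittelbach, and C. R. Janda. On stochastic orders and fast fading multiuser channels with statistical CSIT. arXiv:1712.03692.

[10] C. Leroy, T. Arbi, B. Geller, and O. Rioul. On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels. arXiv:2604.22587, 2026.

[11] Z. Li, R. Yates, and W. Trappe. Achieving secret communication for fast Rayleigh fading channels. *IEEE Trans. Wireless Commun.*, 9(9), 2010.

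[12] Y. O. Basciftci, O. Gungor, C. E. Koksal, and F. Ozguner. On the secrecy capacity of block fading channels with a hybrid adversary. arXiv:1312.0060.

[13] Z. Rezki, A. Khisti, and M.-S. Alouini. Ergodic secret message capacity of the wiretap channel with finite-rate feedback. *IEEE Trans. Wireless Commun.*, 13(6), 2014.

[14] A. Hyadi, Z. Rezki, and M.-S. Alouini. Securing multi-user broadcast wiretap channels with finite CSI feedback. arXiv:2004.10023.

[15] Y. Liang, L. Lai, H. V. Poor, and S. Shamai (Shitz). A broadcast approach for fading wiretap channels. *IEEE Trans. Inform. Theory*, 60(2), 2014.

[16] D. Guo, S. Shamai (Shitz), and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory*, 51(4), 2005.

[17] D. Guo, Y. Wu, S. Shamai (Shitz), and S. Verdú. Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inform. Theory*, 57(4), 2011.

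[18] D. N. C. Tse and R. D. Yates. Fading broadcast channels with state information at the receivers. *IEEE Trans. Inform. Theory*, 58(6), 2012.

[19] N. Merhav, D. Guo, and S. Shamai (Shitz). Statistical physics of signal estimation in Gaussian noise: theory and examples of phase transitions. *IEEE Trans. Inform. Theory*, 56(3), 2010.

[20] R. Bustin and S. Shamai (Shitz). MMSE of "bad" codes. arXiv:1106.1017.

[21] R. Bustin, R. F. Schaefer, H. V. Poor, and S. Shamai (Shitz). On MMSE properties of codes for the Gaussian broadcast and wiretap channels. arXiv:1501.05994.

[22] D. N. Tse. Optimal power allocation over parallel Gaussian broadcast channels. In *Proc. IEEE Int. Symp. Information Theory*, page 27, 1997.

[23] J. K.-H. Quah and B. Strulovici. Comparative statics, informativeness, and the interval dominance order. *Econometrica*, 77(6), 2009.

[24] A. Dytso, R. Bustin, D. Tuninetti, N. Devroye, H. V. Poor, and S. Shamai (Shitz). On the minimum mean $p$-th error in Gaussian noise channels and its applications. arXiv:1607.01461.
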